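\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainresult}{Main result}
\newtheorem*{helson}{Helson's theorem}
\newtheorem*{dichotomy}{Dichotomy for Cantor sets}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On Carleson's theorem in $\mathcal H_1$]{On Carleson's theorem in $\mathcal H_1$ for general Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
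We show that Carleson's theorem can fail in $L_1$ only if the spectrum contains approximate three-term arithmetic progressions. For an arbitrary frequency $\lambda$ we bound the norm of the maximal partial sum operator on $\mathcal H_1(\lambda)$ by a power of the number of scales on which one $\lambda_n$ is almost the midpoint of two others. This gives Helson's theorem under a gap condition which is weaker than those of Bohr, Landau and Bayart, and which does not imply Bohr's theorem. For frequencies without approximate progressions we obtain convergence almost everywhere and in norm on the boundary line itself. In particular, the integers with digits in a given set, in a sufficiently large base, carry a divergent Fourier series of Kolmogorov's type if and only if the digit set contains a three-term progression.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_n)$ be a frequency, that is $0\le\lambda_1<\lambda_2<\dots\to\infty$. Two classical theorems govern the convergence of the $\lambda$-Dirichlet series $D=\sum a_ne^{-\lambda_ns}$.

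The first is due to Bohr. One says that $\lambda$ satisfies Bohr's theorem if each $D$ that converges somewhere and extends to a bounded holomorphic function on $[Re>0]$ converges uniformly on all smaller half planes. Bohr \cite{Bohr} and Landau \cite{Landau} proved this under lower bounds for the gaps $\lambda_{n+1}-\lambda_n$, known as $(BC)$ and $(LC)$. Schoolmann \cite{Sch} derived both results from one estimate for the partial sum operator that is valid for all frequencies. Bayart \cite{Bayart} then weakened $(LC)$ to the condition $(NC)$:
\[
\forall\,\delta>0\ \exists\,C\ \forall\,n\ \exists\,m>n\colon\quad
\log\frac{\lambda_m+\lambda_n}{\lambda_m-\lambda_n}+(m-n)\le Ce^{\delta\lambda_n}.
\]

The second theorem goes back to Helson \cite{Helson}. It concerns the Hardy spaces $\mathcal H_p(\lambda)$ and the vertical limits $\sum a_n\omega(\lambda_n)e^{-\lambda_ns}$, where $\omega$ runs through the compact group $\overline\R$ of all homomorphisms $\R\to\T$. We state it for $p=1$.

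\begin{helson}[maximal version]
For every $u>0$ there is $C_u$ such that all $D\in\mathcal H_1(\lambda)$ satisfy
\begin{equation}\label{helson}
\int_{\overline\R}\sup_N\Big|\sum_{n=1}^Na_n\omega(\lambda_n)e^{-u\lambda_n}\Big|\,d\omega\le C_u\|D\|_1 .
\end{equation}
In particular, almost all vertical limits of $D$ converge on $[Re>0]$.
\end{helson}

Defant and Schoolmann \cite{DS} proved this under $(BC)$, and Bayart \cite{Bayart} under $(NC)$. For $1<p<\infty$ no assumption is needed: by the Carleson--Hunt theorem the corresponding inequality holds for every frequency, even with $u=0$ (see \cite{DS}). For $p=1$ Kolmogorov's divergent Fourier series stands in the way. To our knowledge there have been two ways around it. One assumes a gap condition taken from Bohr's theorem and uses the factor $e^{-u\lambda_n}$ to absorb the resulting logarithmic loss. The other assumes that $\lambda$ is so thin that the $\mathcal H_1$-norm controls some $\mathcal H_p$-norm with $p>1$, as for $\mathbf Q$-linearly independent frequencies.

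We show that Kolmogorov's phenomenon needs a specific configuration in the spectrum. Call $a<b<c$ an \emph{$\eps$-progression} with centre $b$ and length $c-a$ if
\[
|a+c-2b|\le\eps(c-a).
\]
For $\Lambda\subset\R$ let $\kappa_\eps(\Lambda)$ be the supremum of all $k\ge0$ such that $\Lambda$ contains $k$ $\eps$-progressions with a common centre, each at least twice as long as the previous one. The following is Theorem \ref{main}.

\begin{mainresult}
For $0<\eps\le1$, every frequency $\lambda$ and every Dirichlet polynomial $D=\sum_{n=1}^Ma_ne^{-\lambda_ns}$ we have
\begin{equation}\label{maineq}
\int_{\overline\R}\max_{N\le M}\Big|\sum_{n=1}^Na_n\omega(\lambda_n)\Big|\,d\omega
\le C(\eps)\big(1+\kappa_\eps(\{\lambda_1,\dots,\lambda_M\})\big)^4\,\|D\|_1 .
\end{equation}
\end{mainresult}

Neither the number of terms nor the size of the gaps appears in this bound. It gives Helson's theorem under the progression condition $(PC)$:
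\[
\exists\,\eps>0\ \forall\,\delta>0\ \exists\,C\ \forall\,x>0\colon\quad\kappa_\eps(\lambda\cap[0,x])\le Ce^{\delta x}
\]
(Theorem \ref{PC}). This condition follows from $(NC)$, but unlike $(NC)$ it does not imply Bohr's theorem (Theorem \ref{notbohr}).

If $\kappa_\eps(\lambda)<\infty$, then \eqref{helson} holds with $u=0$, so the Carleson--Hunt theorem extends to $p=1$. This appears to be new already for Fourier series (Theorem \ref{cantor}).

\begin{dichotomy}
Let $E$ be the set of all integers $n\ge0$ whose digits in base $q$ lie in $A$, where $0\in A$ and $2\max A<q-1$. If $A$ contains no three-term progression, then the Fourier series of every $f\in L_1(\T)$ with spectrum in $E$ converges almost everywhere and in norm, and its maximal partial sum is integrable. Otherwise some such series diverges everywhere.
\end{dichotomy}

The first alternative covers the sums of distinct powers of $4$, and also sets with $N^{1-\delta}$ elements below $N$. These are not $\Lambda(p)$-sets for any $p>0$, so the Carleson--Hunt theorem does not apply to them.

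We do not obtain a characterization for all frequencies. The condition $(PC)$ is not necessary for Helson's theorem, since it may fail for $\mathbf Q$-linearly independent frequencies. We also do not decide whether Bohr's theorem always implies Helson's.

The proof has three steps, and each has its forerunners. First, a spectrum with few progressions is asymmetric about each of its points, and this makes the $L_p$-norm equivalent to a real Hardy space norm for some $p<1$. This principle is due to Janson \cite{Janson} and Uchiyama \cite{Uchiyama} (compare Hardy martingales \cite{Garling}); we give a short proof of the version we need. Second, a submultiplicativity argument in the style of James \cite{James} turns it into a Hausdorff--Young inequality below the exponent $1$. Qualitative links between large Fourier coefficients and configurations in the spectrum appear in \cite{FP}. Third, we insert this inequality into the proof of Carleson's theorem by Lacey and Thiele \cite{LT}. For $p>1$ the classical Hausdorff--Young inequality plays a similar role in \cite{DO}. Sets without approximate progressions were studied, for other purposes, in \cite{FSY}.

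Section \ref{basics} fixes notation and Section \ref{mainsection} contains the proof of \eqref{maineq}. The convergence theorems follow in Section \ref{applications} and the counterexamples in Section \ref{divergence}.

\section{General Dirichlet series and Hardy spaces}\label{basics}

For a Dirichlet polynomial $D=\sum a_ne^{-\lambda_ns}$ put
\[
\|D\|_1=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|D(it)|\,dt=\int_{\overline\R}\Big|\sum a_n\omega(\lambda_n)\Big|\,d\omega .
\]
The equality holds because the Haar integral of a continuous function on $\overline\R$ is its mean value along $\R$. The space $\mathcal H_1(\lambda)$ is the completion of the polynomials under this norm (see \cite{DSHp}). If $\lambda$ enumerates a set $E$ of integers, it is the space of all $f\in L_1(\T)$ with spectrum in $E$.

From now on $0<\eps\le1$ is fixed. Unless another dependence is indicated, $C$ and $c$ denote positive constants depending at most on $\eps$. Note that $\kappa_\eps$ is invariant under translations and dilations.

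\subsection{Real Hardy spaces}
On $\R$ we use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$, and $T_\beta$ is the Fourier multiplier given by $\beta$. A \emph{symbol} is a smooth real function $\beta$ on $\R\setminus\{0\}$ with $|\beta^{(k)}(\xi)|\le C|\xi|^{-k}$ for $0\le k\le10$. Fix a smooth even function $\varphi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\psi_j(\xi)=\varphi(2^{-j}\xi)-\varphi(2^{1-j}\xi)$ and
\[
\mathcal Gh=\Big(\sum_{j\in\Z}|T_{\psi_j}h|^2\Big)^{1/2}.
\]
Let $h^*$ be the grand maximal function of $h$ and $\|h\|_{H^p}=\|h^*\|_p$. Besides the atomic decomposition of $H^1$ we use the following standard facts (see \cite[Chapter III]{Stein} and \cite[Chapter 2]{Grafakos}). They hold for $h\in H^p\cap L_2$, with constants uniform in $1/2\le p\le1$.
\begin{enumerate}
\item[(H1)] $c\|\mathcal Gh\|_p\le\|h\|_{H^p}\le C\|\mathcal Gh\|_p$, and $|h|\le Ch^*$ almost everywhere.
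\item[(H2)] $\|T_\beta h\|_{H^p}\le C\|h\|_{H^p}$ for every symbol $\beta$.
\item[(H3)] $|\widehat h(\xi)|\le C|\xi|^{1/p-1}\|h\|_{H^p}$.
\item[(H4)] For $t>0$ one can write $h=g+b$, where $|g|\le Ct$, $g=h$ on $\{h^*\le t\}$, and $\|b\|_{H^p}^p\le C\int_{\{h^*>t\}}(h^*)^p$.
\end{enumerate}

\subsection{The estimate of Lacey and Thiele}\label{LTsection}
For a Schwartz function $f$ let
\[
S_\xi f(x)=\int_{-\infty}^\xi\widehat f(\eta)e^{2\pi ix\eta}\,d\eta,\qquad\mathcal Cf=\sup_\xi|S_\xi f| .
\]
A \emph{tile} is a product $P=I_P\times J_P$ of dyadic intervals of area $1$. We write $c_P$ for the centre of $I_P$, $J_P^-$ and $J_P^+$ for the lower and upper half of $J_P$, and $\xi_P$ for the centre of $J_P^-$. Let $\phi$ be the Schwartz function of \cite{LT}, whose Fourier transform is supported in $[-\frac1{10},\frac1{10}]$, and put
\[
\phi_P(x)=|I_P|^{-1/2}\phi\Big(\frac{x-c_P}{|I_P|}\Big)e^{2\pi i\xi_Px},\qquad
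A_\xi f=\sum_{P\colon\xi\in J_P^+}\langle f,\phi_P\rangle\phi_P .
\]
We need two results from \cite{LT}. The first says that, up to a constant factor, the family $(S_\xi)$ is a limit of averages of the families obtained from $(A_\xi)$ by conjugation with translations, modulations and dilations.

For the second, call a set $\mathbf t$ of tiles a \emph{tree} if there are an interval $I_{\mathbf t}$ and a point $\xi$ with $I_P\subset I_{\mathbf t}$ and $\xi\in J_P^+$ for all $P\in\mathbf t$. Let $h\in L_2$, let $\mathbf P$ be a finite set of tiles, and suppose that
\begin{equation}\label{energy}
\sum_{P\in\mathbf t}|\langle h,\phi_P\rangle|^2\le\sigma^2|I_{\mathbf t}|\qquad\text{for all trees }\mathbf t\subset\mathbf P.
\end{equation}
Let $0<|E|<\infty$, let $N\colon E\to\R$ be measurable and $E_P=\{x\in E\mid N(x)\in J_P^+\}$. Then
\begin{equation}\label{LT}
\sum_{P\in\mathbf P}\Big|\langle h,\phi_P\rangle\int_{E_P}\phi_P\Big|
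\le C|E|\sum_{n\in\Z}\min\Big(\sigma,\frac{2^n\|h\|_2}{|E|^{1/2}}\Big)\min(1,4^{-n}).
\end{equation}
Indeed, the mass and energy lemmas of \cite[\S3]{LT} split $\mathbf P$ into sets $\mathbf P_n$ of mass at most $C\min(1,4^n)$ and energy at most $\min(\sigma,2^n\|h\|_2|E|^{-1/2})$, whose tree tops have total length at most $C4^{-n}|E|$. Their tree lemma bounds the contribution of $\mathbf P_n$ by the product of these three numbers. In particular, the left hand side of \eqref{LT} is always at most $C\|h\|_2|E|^{1/2}$.

\section{Main result and a Hausdorff--Young inequality}\label{mainsection}

\begin{theorem}\label{main}
Let $\Lambda=\{\lambda_1<\dots<\lambda_M\}$ and $K=1+\kappa_\eps(\Lambda)$. Then for all $a_1,\dots,a_M\in\mathbf C$
\[
\int_{\overline\R}\max_{N\le M}\Big|\sum_{n=1}^Na_n\omega(\lambda_n)\Big|\,d\omega\le CK^4\int_{\overline\R}\Big|\sum_{n=1}^Ma_n\omega(\lambda_n)\Big|\,d\omega .
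\]
\end{theorem}

We keep $\Lambda$ and $K$ throughout this section, and write $\mathcal S(\Lambda)$ for the space of Schwartz functions whose Fourier transform is supported in $\Lambda+[-1,1]$. The proof has two ingredients. The first is a Hausdorff--Young inequality in $L_p$ with $p<1$.

\begin{proposition}\label{HY}
There are $p=1-c/K\in[3/4,1)$ and $1\le r\le CK^2$, depending only on $K$ and $\eps$, and a constant $C_0=C_0(\eps)$, such that all $g\in\mathcal S(\Lambda)$ satisfy $\|\widehat g\|_\infty\le C_0K\|g\|_p$ and
\[
\big|\{|\widehat g|>2^{-m}C_0K\|g\|_p\}\big|\le2^{rm},\qquad m\ge1.
\]
\end{proposition}

The second says that local estimates of this kind control the Carleson operator. Fix a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and $\widehat\chi$ supported in $[-\frac12,\frac12]$. For an interval $Q$ with centre $c_Q$ put $\chi_Q(x)=\chi((x-c_Q)/|Q|)$.

\begin{proposition}\label{carleson}
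Let $f$ be a Schwartz function, $r\ge1$, $t>0$, and let $\Omega\subset\R$ be open of finite measure. Put $\rho_Q=1+\dist(Q,\Omega^c)/|Q|$. Suppose that for every interval $Q$ with $|Q|\le|\Omega|$ the function $F_Q=|\widehat{f\chi_Q}|/(t\rho_Q^2|Q|)$ satisfies
\[
F_Q\le1\qquad\text{and}\qquad|\{F_Q>2^{-m}\}|\le2^{rm}/|Q|,\quad m\ge1.
\]
Then
\[
|\{\mathcal Cf>Crt\}|\le5\Big(|\Omega|+t^{-2}\int_{\Omega^c}|f|^2\Big).
\]
\end{proposition}

We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{main}]
Let $F(x)=\sum a_ne^{2\pi i\lambda_nx}\not\equiv0$, and let $F^{\max}$ be the largest modulus of its partial sums. Put $f(x)=F(x)\chi(x/L)$. If $1/L$ is smaller than all gaps of $\Lambda$, then $\mathcal Cf\ge F^{\max}$ on $[-L,L]$.

Take $p$ and $r$ from Proposition \ref{HY}, and let $\mathcal M_pf=(\mathcal M|f|^p)^{1/p}$, where $\mathcal M$ is the uncentred Hardy--Littlewood maximal operator. The norm of $\mathcal M$ on $L_{1/p}$ is at most $C/(1-p)$, and $K^{1/p}\le CK$. Hence
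\begin{equation}\label{HL}
\|\mathcal M_pf\|_1\le CK\|f\|_1 .
\end{equation}
Let $s\ge s_0:=\|\mathcal M_pf\|_1/L$ and $\Omega=\{\mathcal M_pf>s\}$, so that $|\Omega|\le L$. If $|Q|\le|\Omega|$, then $g(x)=f(c_Q+|Q|x)\chi(x)$ belongs to $\mathcal S(|Q|\Lambda)$. For $k\ge0$ the interval $2^kQ$ lies in an interval of length $C2^k\rho_Q|Q|$ that meets $\Omega^c$, so $\int_{2^kQ}|f|^p\le C2^k\rho_Q|Q|s^p$. By the decay of $\chi$ we get $\|g\|_p\le C\rho_Q^2s$.

Since $|\widehat{f\chi_Q}(\xi)|=|Q|\,|\widehat g(|Q|\xi)|$, Proposition \ref{HY} for the set $|Q|\Lambda$ gives the hypothesis of Proposition \ref{carleson} with $t=CKs\ge s$. Therefore
\[
|\{\mathcal Cf>CK^3s\}|\le5|\{\mathcal M_pf>s\}|+5s^{-2}\int_{\{|f|\le s\}}|f|^2,\qquad s\ge s_0.
\]
We integrate in $s$, using the trivial bound $2L$ for $s<s_0$, and apply \eqref{HL}:
\[
\int_{-L}^LF^{\max}\le CK^3\big(2Ls_0+5\|\mathcal M_pf\|_1+5\|f\|_1\big)\le CK^4\|f\|_1 .
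\]
Now divide by $2L$ and let $L\to\infty$. Then $\|f\|_1/L$ tends to $\|\chi\|_1$ times the mean value of $|F|$, which gives the claim.
\end{proof}

\subsection{Asymmetric spectra}
For a symbol $\beta$, call $j\in\Z$ \emph{symmetric} if $\beta(\xi)\beta(-\xi)\ne0$ for some $\xi\in[2^{j-1},2^{j+1}]$.

\begin{lemma}\label{uchiyama}
If the symbol $\beta$ has at most $n$ symmetric indices, where $n\ge1$, then all $h\in H^1\cap L_2$ satisfy
\[
\|h\|_{H^1}\le Cn\big(\|h\|_1+\|h-T_\beta h\|_{H^1}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal P_y$ be the Poisson kernel, $\widehat{\mathcal P_y}(\xi)=e^{-2\pi y|\xi|}$, and abbreviate $p_j=\mathcal P_{2^{-j}}$. Put $v=T_\beta h$ and $u_j=p_j*v$. Then $u_{j-1}=p_j*u_j$. So the functions
\[
d_j=p_j*|u_j|-|u_{j-1}|
\]
are nonnegative, and their integrals telescope to $\sum_j\|d_j\|_1\le\|v\|_1$.

Define $k_j$ by $\widehat{k_j}=\psi_j\beta/\widehat{p_j}$. Two integrations by parts give $|k_j|\le Cp_j$, and $k_j*u_j=T_{\psi_j}T_\beta v$. If $j$ is not symmetric, then $k_j*\overline{u_j}=0$, because the Fourier transform of $\overline{u_j}$ contains the factor $\beta(-\xi)$. Fix $x$ and choose $|\theta|=1$ with $\theta u_{j-1}(x)=|u_{j-1}(x)|$. Then
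\[
|k_j*u_j(x)|=2\,|k_j*\operatorname{Im}(\theta u_j)(x)|\le C\,p_j*|\operatorname{Im}(\theta u_j)|(x).
\]
From $(\operatorname{Im}z)^2\le2|z|(|z|-\operatorname{Re}z)$ and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{defect}
|T_{\psi_j}T_\beta v(x)|^2\le C\,v^\sharp(x)\,d_j(x),\qquad v^\sharp:=\sup_{y>0}\mathcal P_y*|\mathcal P_y*v| .
\end{equation}

We have $\|v^\sharp\|_1\le C\|v\|_{H^1}$. By the atomic decomposition and scaling it suffices to check this for a function $a$ of mean zero with $|a|\le\mathbf 1_{[-1,1]}$. Clearly $a^\sharp\le1$. Let $|x|\ge2$. For $y\le1$ we have $\mathcal P_y*|\mathcal P_y*a|(x)\le\mathcal P_{2y}*|a|(x)\le Cx^{-2}$. For $y\ge1$ the cancellation of $a$ gives $|\mathcal P_y*a|\le Cy^{-1}\mathcal P_y$, and $y^{-1}\mathcal P_{2y}(x)\le Cx^{-2}$. So $a^\sharp$ has bounded integral.

Now sum \eqref{defect} over the indices that are not symmetric, and use $\|k_j*u_j\|_1\le C\|v\|_1$ for the others. By (H1) and (H2),
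\[
\|T_\beta v\|_{H^1}\le C\|h\|_{H^1}^{1/2}\|v\|_1^{1/2}+Cn\|v\|_1 .
\]
Since $h=T_\beta v+(1+T_\beta)(h-v)$, we may absorb the factor $\|h\|_{H^1}^{1/2}$ and get $\|h\|_{H^1}\le Cn\|v\|_1+C\|h-v\|_{H^1}$. Finally $\|v\|_1\le\|h\|_1+C\|h-v\|_{H^1}$.
\end{proof}

Next we pass below $p=1$. This is an instance of the stability of lower bounds along interpolation scales (see \cite{KM}). We argue directly, since we need the dependence on $n$.

\begin{lemma}\label{below}
Let $\beta$ and $n$ be as in Lemma \ref{uchiyama}, and $p=1-c/n$ with $c$ sufficiently small. If $h$ is a Schwartz function such that $\widehat h$ vanishes near $0$ and $T_\beta h=h$, then $\|h\|_{H^p}\le Cn\|h\|_p$.
\end{lemma}

\begin{proof}
Such an $h$ lies in all real Hardy spaces. For $t>0$ write $h=g+b$ as in (H4) with exponent $1/2$, and put
\[
e(t)=\int\min\big((h^*)^2/t,\ (th^*)^{1/2}\big).
\]
Then
\[
t^{-1}\|g\|_2^2+\big(t\|b\|_{H^{1/2}}\big)^{1/2}\le Ce(t),\qquad\|g\|_1\le C\int\min(|h|,t)+Ce(t).
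\]
The inequality $x\le x^2/t+(tx)^{1/2}$, applied to $b^*$, shows that $b$ and hence $g$ lie in $H^1$. Apply it also to $w^*$, where $w=g-T_\beta g=T_\beta b-b$. Estimating $w$ in $L_2$ through $g$ and in $H^{1/2}$ through $b$, we get $\|w\|_{H^1}\le Ce(t)$.

Since $\min(\mathcal Gh,t)\le\mathcal Gg+(t\,\mathcal Gb)^{1/2}$, Lemma \ref{uchiyama} applied to $g$ yields
\[
\int\min(\mathcal Gh,t)\le Cn\Big(\int\min(|h|,t)+e(t)\Big).
\]
We integrate this against $t^{p-2}\,dt$. For $3/4\le p<1$,
\[
\int_0^\infty\min(x,t)\,t^{p-2}\,dt=\frac{x^p}{p(1-p)},\qquad
\int_0^\infty\min\Big(\frac{x^2}t,(tx)^{1/2}\Big)t^{p-2}\,dt\le5x^p .
\]
Hence $\|h\|_{H^p}^p\le Cn\|h\|_p^p+Cn(1-p)\|h\|_{H^p}^p$. For small $c$ the last term is absorbed, and $(Cn)^{1/p}\le C'n$.
\end{proof}

The following lemma is the only place where progressions enter.

\begin{lemma}\label{centres}
Let $R=4^{K+1}/\eps$. There is $p=1-c/K\in[3/4,1)$ with the following property. For every $x\in\Lambda+[-1,1]$ there is $\tau$ with $|\tau-x|\le R$ and
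\[
\|e^{-2\pi i\tau\,\cdot}g\|_{H^p}\le CK\|g\|_p\qquad\text{for all }g\in\mathcal S(\Lambda).
\]
\end{lemma}

\begin{proof}
We first find $\tau\in[x-R,x+R]$ with $\dist(\tau,\Lambda)=2$. If there were none, then by continuity $\dist(\cdot,\Lambda)<2$ on this interval. Take $b\in\Lambda$ with $|b-x|\le1$. For $0\le i<K$ choose $a_i,c_i\in\Lambda$ within distance $2$ of $b-8\cdot4^i/\eps$ and $b+8\cdot4^i/\eps$. Then $(a_i,b,c_i)$ are $K$ $\eps$-progressions whose lengths at least double, contrary to $\kappa_\eps(\Lambda)=K-1$.

Now choose $b\in\Lambda$ with $|b-\tau|=2$. The set $\Sigma=\Lambda-\tau+[-1,1]$ avoids $(-1,1)$. By mollifying in the variable $\log|\xi|$ on each half line we get a symbol $\beta$ which equals $1$ on $\Sigma$ and vanishes outside $\{u\xi\mid\xi\in\Sigma,\ |u-1|\le\eps/10\}$.

Suppose that $\xi>0$ and $\beta(\xi)\beta(-\xi)\ne0$. Then $\xi\ge1/2$, and there are $a,a'\in\Lambda$ such that $b-a$ and $a'-b$ both differ from $\xi$ by at most $3+\eps\xi/9$. If $\xi\ge27/\eps$, this is at most $\eps\xi/4$. Then $(a,b,a')$ is an $\eps$-progression of length between $3\xi/2$ and $5\xi/2$. Symmetric indices that differ by at least $4$ give lengths whose ratio is at least $2$. So $\beta$ has at most $4K+C\le CK$ symmetric indices, and Lemma \ref{below} applies with $n=CK$.
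\end{proof}

\begin{proof}[Proof of Proposition \ref{HY}]
Take $p$ and $R$ from Lemma \ref{centres}. Since $R^{1/p-1}\le C$, that lemma and (H3) give
\begin{equation}\label{sup}
\|\widehat g\|_\infty\le C_0K\|g\|_p,\qquad g\in\mathcal S(\Lambda).
\end{equation}
Let $l=\lceil C_1K^2\rceil$ with $C_1$ large, and $N_0=5^{2l+1}$.

\smallskip
\emph{Claim. Let $g\in\mathcal S(\Lambda)$, and let $X\subset\Lambda+[-1,1]$ consist of $N_0n$ points with mutual distances at least $10R$. Then there is $G\in\mathcal S(\Lambda)$ with $\|G\|_p\le\frac12\|g\|_p$ and $\widehat G=\widehat g$ at $n$ points of $X$.}
\smallskip

Let $Y$ consist of every $n$th point of $X$, so that $|Y|=N_0$. Divide the convex hull of $Y$ into five equal intervals, and keep the points in the most populated one. One endpoint of the hull has distance from this interval at least twice its length; mark that endpoint. Repeat this with the remaining points, $2l+1$ times in all, and let $x$ be a point that remains at the end. The distances of the marked points from $x$ decrease by a factor of at least $2$ in each step. So there are $y_0,\dots,y_l\in Y$ on the same side of $x$ with $|y_0-x|\ge10R$ and $|y_i-x|\ge2|y_{i-1}-x|$.

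Choose $\tau$ for $x$ by Lemma \ref{centres} and put $t_i=|y_i-\tau|$. Then all $y_i$ lie on the same side of $\tau$, and $t_i\ge\frac32t_{i-1}$. For $1\le i\le l$ define
\[
m_i(\xi)=\varphi(\xi/t_i)-\varphi(2\xi/t_{i-1}),\qquad\widehat{G_i}(\xi)=m_i(\xi-\tau)\,\widehat g(\xi).
\]
Then $G_i\in\mathcal S(\Lambda)$, and $\widehat{G_i}=\widehat g$ on the interval between $y_{i-1}$ and $y_i$, which contains at least $n$ points of $X$. As the $t_i$ are lacunary, $\sum\pm m_i$ is a symbol, uniformly in $l$ and in the signs. By the inequalities of Minkowski and Khinchin, (H1), (H2) and Lemma \ref{centres},
\[
\Big(\sum_{i=1}^l\|G_i\|_p^2\Big)^{1/2}\le\Big\|\Big(\sum_{i=1}^l|G_i|^2\Big)^{1/2}\Big\|_p\le C\max_\pm\Big\|\sum_{i=1}^l\pm G_i\Big\|_p\le CK\|g\|_p .
\]
For $C_1$ large, one of the $G_i$ has norm at most $\frac12\|g\|_p$. This proves the claim.

Suppose that $\{|\widehat g|>2^{-m}C_0K\|g\|_p\}$ contains $N_0^m$ points with mutual distances at least $10R$. Applying the claim $m$ times, we get $G\in\mathcal S(\Lambda)$ with $\|G\|_p\le2^{-m}\|g\|_p$ and $\widehat G=\widehat g$ at one of these points. This contradicts \eqref{sup}. So the set has measure at most $20RN_0^m$, and we take $2^r=20RN_0$.
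\end{proof}

\subsection{The Carleson operator}

\begin{proof}[Proof of Proposition \ref{carleson}]
We may assume $t=1$ and $f\ne0$. Put $\mu=|\Omega|+\int_{\Omega^c}|f|^2$. It suffices to prove
\begin{equation}\label{goal}
\Big|\int_ES_{N(x)}f(x)\,dx\Big|\le Cr\mu
\end{equation}
for all $E\subset\Omega^c$ with $|E|=\mu$ and all measurable $N$ with finitely many values. Indeed, suppose that $\{\mathcal Cf>2Cr\}\setminus\Omega$ has measure larger than $4\mu$. Then we can choose $E$ and $N$ such that, for $x\in E$, the numbers $S_{N(x)}f(x)$ have modulus larger than $2Cr$ and lie in one quadrant. This contradicts \eqref{goal}.

The hypotheses and \eqref{goal} are invariant under translations, modulations and dilations. So by Section \ref{LTsection} it is enough to show that
\begin{equation}\label{model}
\sum_{P\in\mathbf P}\Big|\langle f,\phi_P\rangle\int_{E_P}\phi_P\Big|\le Cr\mu
\end{equation}
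for every finite set $\mathbf P$ of tiles.

We use the following estimate twice. Let $g\in L_2$ with $|\widehat g|\le B|Q|$, and let $\vartheta$ be smooth and supported in $2Q$. Then for all $\xi$
\begin{equation}\label{test}
\Big|\int g(x)\frac{\vartheta(x)}{\chi_Q(x)}e^{-2\pi i\xi x}\,dx\Big|\le CB|Q|\big(\|\vartheta\|_\infty+|Q|\,\|\vartheta'\|_\infty\big).
\end{equation}
This follows from Plancherel's theorem and the inequality $\|\widehat u\|_1^2\le C\|u\|_2\|u'\|_2$ for $u=\vartheta/\chi_Q$.

\smallskip
\emph{Step 1: tiles with $I_P\subset\Omega$.} Let $I=I_P$. Split $\phi_P$ by a smooth partition of unity adapted to the intervals $I+k|I|$, $k\in\Z$. Then \eqref{test} and the hypothesis $F_Q\le1$ give
\[
|\langle f,\phi_P\rangle|\le C|I|^{1/2}\sum_k\frac{(\rho_I+|k|)^2}{(1+|k|)^{4}}\le C\rho_I^2|I|^{1/2}.
\]
For fixed $I$ the sets $E_P$ are disjoint subsets of $\Omega^c$, so $\sum_{I_P=I}\int_{E_P}|\phi_P|\le C\rho_I^{-4}|I|^{1/2}$. In each component of $\Omega$, the dyadic intervals $I$ of a given length satisfy $\sum\rho_I^{-2}\le C$. Hence these tiles contribute at most $C\sum_{I\subset\Omega}\rho_I^{-2}|I|\le C|\Omega|$ to \eqref{model}.

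From now on we assume that $I_P\not\subset\Omega$ for all $P\in\mathbf P$.

\smallskip
\emph{Step 2: a decomposition of $f$.} Let $Q$ run through a Whitney decomposition of $\Omega$ with $2|Q|\le\dist(Q,\Omega^c)\le8|Q|$. The intervals $2Q$ have bounded overlap, and $\rho_Q\le9$. Write $\mathbf 1_\Omega=\sum\vartheta_Q$, where $\vartheta_Q$ is smooth, supported in $2Q$, and $|\vartheta_Q|+|Q||\vartheta_Q'|\le C$. For $m\ge0$ define
\[
\widehat{g_{Q,m}}=\widehat{f\chi_Q}\,\mathbf 1_{\{2^{-m-1}<F_Q\le2^{-m}\}},\qquad h_m=\sum_Q\frac{\vartheta_Q}{\chi_Q}\,g_{Q,m}.
\]
Since $\sum_Q\|f\chi_Q\|_2^2<\infty$, we have $f=f\mathbf 1_{\Omega^c}+\sum_mh_m$ in $L_2$. By Plancherel's theorem and the hypothesis,
\begin{equation}\label{L2}
\|h_m\|_2^2\le C\sum_Q\|g_{Q,m}\|_2^2\le C4^{-m}2^{r(m+1)}|\Omega| .
\end{equation}

\smallskip
\emph{Step 3: $h_m$ satisfies \eqref{energy} with $\sigma=C2^{-m}$.} Fix a tree $\mathbf t\subset\mathbf P$ with its point $\xi$, and put $W_P(x)=1+|x-c_P|/|I_P|$. As $\xi\in J_P$, we can write $\phi_P=|I_P|^{-1/2}e^{2\pi i\xi\,\cdot}\eta_P$ with $|\eta_P'|\le C|I_P|^{-1}W_P^{-10}$. Let
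\[
b_Q=e^{-2\pi i\xi\,\cdot}\,\frac{\vartheta_Q}{\chi_Q}\,g_{Q,m},\qquad\alpha_Q=\frac1{|Q|}\int b_Q,\qquad h'=e^{2\pi i\xi\,\cdot}\sum_Q\alpha_Q\mathbf 1_Q .
\]
By \eqref{test} we have $\|h'\|_\infty\le C2^{-m}$.

The tiles of $\mathbf t$ have distinct intervals $I_P$, and the $\phi_P$ of different scales have disjoint Fourier supports. So $(\phi_P)_{P\in\mathbf t}$ satisfies Bessel's inequality up to a constant. We apply it to the part of $h'$ on $3I_{\mathbf t}$. The remaining part has inner product at most $C\|h'\|_\infty|I_P|^{3/2}/|I_{\mathbf t}|$ with $\phi_P$. Together,
\[
\sum_{P\in\mathbf t}|\langle h',\phi_P\rangle|^2\le C4^{-m}|I_{\mathbf t}| .
\]

It remains to treat $h_m-h'$. Let $\delta(x)=\dist(x,\Omega^c)$, which is comparable to $|Q|$ on $2Q$. Since $I_P$ meets $\Omega^c$,
\begin{equation}\label{weight}
\delta(x)\le|I_P|\,W_P(x).
\end{equation}
In particular, the values of $W_P$ on each $2Q$ are comparable to each other. If $\eta_{P,Q}$ is the mean of $\eta_P$ on $Q$, then \eqref{test} gives
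\begin{align*}
\Big|\int(b_Q-\alpha_Q\mathbf 1_Q)\overline{\eta_P}\Big|&=\Big|\int b_Q\,\overline{(\eta_P-\eta_{P,Q})}\Big|\\
&\le C2^{-m}|Q|^2\sup_{2Q}|\eta_P'|\le C2^{-m}\int_Q\frac{\delta}{|I_P|}W_P^{-10}.
\end{align*}
Put $\gamma_P=\int_\R\delta\,|I_P|^{-1}W_P^{-10}$. Then $\gamma_P\le|I_P|$ by \eqref{weight}, and summing over $Q$ we obtain
\[
|\langle h_m-h',\phi_P\rangle|^2\le C4^{-m}\gamma_P^2/|I_P|\le C4^{-m}\gamma_P .
\]
Define $W_{\mathbf t}$ from $I_{\mathbf t}$ in the same way as $W_P$ from $I_P$. Then $W_{\mathbf t}\le2W_P$ for $P\in\mathbf t$. Using \eqref{weight} again, we have on $\Omega$, for every dyadic length $\ell$,
\[
\sum_{P\in\mathbf t,\ |I_P|=\ell}\frac\delta\ell\,W_P^{-10}\le C\min\Big(\frac\delta\ell,\frac\ell\delta\Big)W_{\mathbf t}^{-2}.
\]
Summing over $\ell$ and integrating gives $\sum_{P\in\mathbf t}\gamma_P\le C|I_{\mathbf t}|$. This completes Step 3.

\smallskip
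\emph{Step 4: conclusion.} By \eqref{LT}, \eqref{L2} and Step 3, the function $h_m$ contributes at most $Cr(m+1)2^{-m}\mu$ to \eqref{model}. The function $f\mathbf 1_{\Omega^c}$ contributes at most $C\|f\mathbf 1_{\Omega^c}\|_2\,\mu^{1/2}\le C\mu$. Summing over $m$ proves \eqref{model}.
\end{proof}

\section{On Helson's theorem}\label{applications}

\subsection{The progression condition}

\begin{theorem}\label{PC}
Every frequency with $(PC)$ satisfies Helson's theorem in the maximal version \eqref{helson}.
\end{theorem}

\begin{proof}
Let $D$ be a Dirichlet polynomial and $D_x^{\max}(\omega)=\max_{\lambda_N\le x}|\sum_{n\le N}a_n\omega(\lambda_n)|$. Convolving $D(it)$ with a de la Vall\'ee Poussin kernel, we get a polynomial of norm at most $3\|D\|_1$ whose frequencies lie in $\lambda\cap[0,2x]$ and whose coefficients agree with those of $D$ for $\lambda_n\le x$. So Theorem \ref{main} gives
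\[
\|D_x^{\max}\|_1\le C\big(1+\kappa_\eps(\lambda\cap[0,2x])\big)^4\|D\|_1 .
\]
Since $e^{-u\lambda_n}=\int_{\lambda_n}^\infty ue^{-ux}\,dx$, the supremum in \eqref{helson} is at most $\int_0^\infty ue^{-ux}D_x^{\max}(\omega)\,dx$. Now $(PC)$ with $\delta=u/16$ proves \eqref{helson} for polynomials. By density it holds on $\mathcal H_1(\lambda)$, and then almost all vertical limits converge at $s=u$. Finally let $u$ run through a sequence tending to $0$.
\end{proof}

\begin{remark}
$(NC)$ implies $(PC)$. Moreover, in $(PC)$ the words `for all $\delta$' cannot be replaced by `for some $\delta$'.
\end{remark}

\begin{proof}
Consider $\frac12$-progressions $(a_i,\lambda_n,c_i)$ in $[0,x]$ whose lengths at least double. Then $c_{i+3}-\lambda_n\ge2(c_i-\lambda_n)$. So for every $m>n$ their number is at most
\[
3\Big(m-n+1+\log_2^+\frac{x}{\lambda_m-\lambda_n}\Big).
\]
Under $(NC)$ this is $O(e^{\delta x})$ for a suitable $m$.

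For the second statement let $\lambda$ consist of the numbers $k+j2^{-M_k}$, $0\le j<2^{M_k}$, where $M_k=\lceil e^{\delta k}\rceil$. Then $\kappa_\eps(\lambda\cap[0,x])=O(e^{\delta x})$. A shifted Fej\'er kernel in the $k$th block has norm $1$ and a partial sum of norm at least $cM_k$. By Abel summation, \eqref{helson} would bound this by $2C_ue^{u(k+1)}$. So \eqref{helson} fails for $u<\delta$.
\end{proof}

Theorem \ref{main} and the density of the polynomials also give a theorem on the boundary line.

\begin{theorem}\label{boundary}
Let $\kappa_\eps(\lambda)<\infty$ for some $\eps>0$. Then \eqref{helson} holds with $u=0$. For every $D\in\mathcal H_1(\lambda)$ the series $\sum a_n\omega(\lambda_n)$ converges almost everywhere and in $L_1(\overline\R)$, and $(e^{-\lambda_ns})$ is a Schauder basis of $\mathcal H_1(\lambda)$.
\end{theorem}

\subsection{Cantor sets of integers}

\begin{definition}
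Let $q\in\N$, and let $A$ be a set of at least two nonnegative integers with $0\in A$ and $2\max A<q-1$. We write $E(q,A)$ for the set of all finite sums $\sum_{j\ge0}d_jq^j$ with $d_j\in A$.
\end{definition}

\begin{theorem}\label{cantor}
Let $X$ be the space of all $f\in L_1(\T)$ with spectrum in $E(q,A)$, and let $s_Nf$ denote the partial sums of the Fourier series. The following are equivalent.
\begin{enumerate}
\item $A$ contains no three distinct numbers in arithmetic progression.
\item $\|\sup_N|s_Nf|\,\|_1\le C(q)\|f\|_1$ for all $f\in X$.
\item $s_Nf\to f$ in norm for all $f\in X$.
\item $s_Nf\to f$ almost everywhere for all $f\in X$.
\item No $f\in X$ has an everywhere divergent Fourier series.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and let $a<b<c$ lie in $E(q,A)$. Let $j$ be the highest position at which their digits $a_j,b_j,c_j$ are not all equal. Then $a_j+c_j\ne2b_j$, and so
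\[
|a+c-2b|\ge q^j-(q-2)\sum_{i<j}q^i>\frac{q^j}{q-1}>\frac{c-a}{q^2}.
\]
Thus $\kappa_\eps(E(q,A))=0$ for $\eps=q^{-2}$, and Theorem \ref{boundary} gives (2). By density (2) implies (3) and (4), and clearly (4) implies (5). If (1) fails, then (3) and (5) fail by Proposition \ref{kolmogorov} below.
\end{proof}

The simplest example is $E(4,\{0,1\})$. Behrend's progression-free sets \cite{Behrend} give, for every $\delta>0$, examples with at least $N^{1-\delta}$ elements below $N$ for all large $N$. Each $E(q,A)$ contains parallelepipeds of arbitrarily large dimension, so by \cite{FP,Hare} it is not a $\Lambda(p)$-set for any $p>0$.

\subsection{Ordinary Dirichlet series}
Let $p_0<p_1<\dots$ be the primes. For $k=\sum k_j2^j$ in binary notation put $n_k=\prod p_j^{k_j}$. This lists the squarefree numbers as $1,2,3,6,5,10,15,30,7,\dots$, the order in which they appear when an Euler product is multiplied out.

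\begin{corollary}
Let $D=\sum a_nn^{-s}\in\mathcal H_1((\log n))$ be supported on the squarefree numbers. Then $\sum_ka_{n_k}\omega(\log n_k)$ converges almost everywhere and in norm, and its maximal partial sum has integral at most $C\|D\|_1$, with $C$ absolute.
\end{corollary}

\begin{proof}
Choose $\mathbf Q$-linearly independent $\theta_j>0$ with $\theta_{j+1}\ge10\theta_j$. The numbers $\sum k_j\theta_j$ increase with $k$, and the computation in the previous proof shows that they contain no $\frac12$-progression. Both $(\omega(\theta_j))$ and $(\omega(\log p_j))$ are sequences of independent, uniformly distributed variables in $\T$. So Theorem \ref{boundary} applies.
\end{proof}

\section{About divergence}\label{divergence}

We first complete the proof of Theorem \ref{cantor}. The construction adapts the familiar use of Riesz products in examples of Kolmogorov's type.

\begin{proposition}\label{kolmogorov}
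Suppose that $A$ contains $d-h$, $d$ and $d+h$, where $h\ge1$. Then the operators $s_N$ are not uniformly bounded on $X$, and some $f\in X$ has an everywhere divergent Fourier series.
\end{proposition}

\begin{proof}
Let $Z$ be the set of all finite sums $h\sum\epsilon_jq^j$ with $\epsilon_j\in\{-1,0,1\}$. Since $q\ge3$, these representations are unique. For all large $k$, a given finite subset of $Z$ is moved into $E(q,A)\cap[q^k,q^{k+1})$ by adding $d\sum_{j\le k}q^j$. So we may work with polynomials whose spectrum lies in $Z$.

The Riesz product $R(x)=\prod_{j<M}(1+\cos hq^jx)$ has norm $1$ in $L_1(\T)$. Let $R_+$ be its part with nonnegative frequencies. Paley's inequality gives $\|R_+\|_1\ge c\sqrt M$, which proves the first statement.

By duality there is a real trigonometric polynomial $v$ with $|v|\le1$ and $|R_+*v(0)|>c'\sqrt M$. By compactness, finitely many translates $v_1,\dots,v_n$ of $v$ satisfy $\max_k|R_+*v_k|>c'\sqrt M$ on all of $\T$. Put $m_k=hq^{M+k}$ and
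\[
f_M(x)=\frac1{2\pi}\int_0^{2\pi}R(x-y)\prod_{k=1}^n\big(1+v_k(y)\cos m_kx\big)\,dy .
\]
This polynomial is nonnegative, has mean $1$, and has spectrum in $Z$. Its part with frequencies in $[m_k,m_k+hq^M]$ equals $\frac12e^{im_kx}R_+*v_k(x)$. So at every point two of its partial sums differ by more than $c'\sqrt M/2$.

Now move the spectra of the polynomials $2^{-l}f_{16^l}$, $l\ge1$, into $E(q,A)$, in disjoint intervals as described above. The sum of the shifted polynomials lies in $X$, and its Fourier series diverges everywhere.
\end{proof}

Finally, the main result has no counterpart for bounded Dirichlet series.

\begin{theorem}\label{notbohr}
There is a frequency $\lambda$ with $\kappa_{1/16}(\lambda)=0$ that does not satisfy Bohr's theorem. In particular, $(PC)$ is strictly weaker than $(NC)$.
\end{theorem}

\begin{proof}
The set $E=E(4,\{0,1\})$ contains parallelepipeds of every dimension, so by \cite{FP} it is not a set of uniform convergence. This means that the partial sum operators are not uniformly bounded in the supremum norm on the polynomials with exponents in $E$. After rotating and scaling, we find such polynomials $P_k$, of degree $N_k$, for which $|P_k|\le2^{-k}$ on the unit disc and the largest partial sum at $z=1$ has modulus $e^{10^k}$.

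Let $\lambda$ consist of the numbers $10^k+n/N_k$ with $k\ge1$, $n\in E$ and $n\le N_k$. No single block contains a $\frac1{16}$-progression, by the proof of Theorem \ref{cantor}. Three points $a<b<c$ that are not in one block satisfy $|a+c-2b|\ge(c-a)/2$. Hence $\kappa_{1/16}(\lambda)=0$.

The series
\[
\sum_{k\ge1}e^{-10^ks}P_k(e^{-s/N_k})
\]
converges uniformly on $[Re>0]$ to a bounded holomorphic function. Removing the brackets gives a $\lambda$-Dirichlet series $D=\sum a_ne^{-\lambda_ns}$ with
\[
\limsup_{N\to\infty}\frac1{\lambda_N}\log\Big|\sum_{n=1}^Na_n\Big|=1 .
\]
By the Bohr--Cahen formula its abscissa of convergence is $1$. So $D$ converges somewhere and extends boundedly to $[Re>0]$, but diverges for $0<\operatorname{Re}s<1$.
\end{proof}

\end{document}
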